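\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{thm}[deff]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title{Graph Coloring Manifolds as Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csorba and Lutz proved that $\Hom(G,K_n)$ is a PL manifold for all
$n\geq\chi(G)$ exactly when $G$ is the complement of the $1$-skeleton of a
flag PL sphere. We derive both implications from one elementary fact, proved
here in full: a generic level set of a PL map on a PL manifold is locally the
graph of a PL map. The argument also shows that graph coloring manifolds are
orientable, as Csorba and Lutz conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Since Lov\'asz' solution of Kneser's problem \cite{Lovasz}, chromatic numbers
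have been studied by means of complexes built from graphs. Prominent among these
are the Hom complexes $\Hom(G,K_n)$, whose vertices are the $n$-colorings of
$G$; see Babson and Kozlov \cite{BK1}, \cite{BK2}. Some of them are manifolds.
For instance, $\Hom(K_2,K_n)$ is a sphere, and $\Hom(C_5,K_n)$ is a Stiefel
manifold by a theorem of Schultz \cite{Schultz}. Csorba and Lutz \cite{CL}
determined the graphs that give piecewise linear (PL) manifolds for every
$n\geq\chi(G)$: they are the graphs whose independence complex $\Ind(G)$ is a PL
sphere.

The proof in \cite{CL} identifies each vertex-link of $\Hom(G,K_n)$ with a join
of $n$ links of simplices of $\Ind(G)$. It then quotes three results of PL
topology: links of simplices in PL spheres are PL spheres, joins of PL spheres
are PL spheres, and every join factor of a PL sphere is a PL sphere. The later
accounts known to us, by Schultz \cite[Sect.~3]{Schultz} and, for one
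implication, by Dover and \"Ozayd{\i}n \cite[Sect.~1]{DO}, take the same route.

The proof given here needs neither that identification nor any of the three
results. Let $C$ be the cone over $\Ind(G)$. Then $\Hom(G,K_n)$ is the solution
set of
\[
x_1+\dots+x_n=(1,\dots,1),\qquad x_i\in C.
\]
By rescaling, the right-hand side may be replaced by any positive vector, and in
particular by a generic one. So if $C$ is a manifold, then so is $\Hom(G,K_n)$.
Conversely, a neighborhood of the apex of $C$ occurs as a generic level set in an
open subset of $\Hom(G,K_{n+1})$. Apart from the basic properties of PL maps, we
use only the equivalence of the two usual definitions of a PL manifold.

Several ingredients are due to others. Babson and Kozlov \cite[Sect.~3]{BK2}
observed that $\Hom(G,K_n)$ is the fiber over the barycenter of a simplicial map
from the $n$-fold join of $\Ind(G)$ to a simplex, and Pfeifle \cite{Pfeifle}
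recognized this as an instance of the Cayley trick. The equation above is the
conical form of their description. Schultz \cite[Sect.~3]{Schultz} also works in a power
of the cone over $\Ind(G)$, and the use of a spare color for the converse is
taken from \cite{CL}. The lemma on generic level sets is a classical piece of PL
transversality; cf.\ Williamson \cite{Williamson} and Milnor and Stasheff
\cite[\S 20]{MS}. Our contribution is to obtain both directions of the
characterization from this lemma.

Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:main} contains
the proof (Theorem~\ref{thm:main}). In Section~\ref{sec:orient}, which is not
needed for that proof, we settle the orientability conjecture of \cite{CL}.

\section{Definitions, Notation, and an Example}
\label{sec:basic}

Throughout, $G$ is a finite simple graph with vertex set $V\neq\emptyset$, and
$[n]=\{1,\dots,n\}$. The simplices of the \emph{independence complex} $\Ind(G)$
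are the independent subsets of $V$.

A \emph{PL $N$-manifold} is a polyhedron that is locally PL homeomorphic to
$\R^N$. Open subsets and products of PL manifolds are evidently PL manifolds. A
\emph{PL $d$-sphere} is a complex PL homeomorphic to the boundary of a
$(d+1)$-simplex. In \cite{CL}, manifolds are described by their vertex-links
instead of by charts. The two descriptions agree because of the standard
\emph{link criterion} \cite[Ch.~2]{RS}: a polyhedral complex is a PL
$(d+1)$-manifold near a vertex if and only if the link of that vertex is a PL
$d$-sphere.

\begin{deff}
The \emph{independence cone} of $G$ is
\[
C=\{\,y\in\R_{\geq 0}^V \mid \text{the support of $y$ is independent in $G$}\,\}.
\]
\end{deff}

This is the infinite cone over $\Ind(G)$ with apex $0$. Dilations preserve $C$
and move any of its points arbitrarily close to $0$. The link criterion at the
apex therefore reads
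\begin{equation}\label{eq:cone}
\begin{split}
\Ind(G)\text{ is a PL sphere}
&\iff C\text{ is a PL manifold near }0\\
&\iff C\text{ is a PL manifold.}
\end{split}
\end{equation}

Let $\Delta\subset\R^n$ be the standard simplex with vertex set $[n]$. The
\emph{Hom complex} $\Hom(G,K_n)$ is the subcomplex of $\prod_{v\in V}\Delta$
formed by the cells $\prod_{v\in V}\sigma_v$ such that
$\sigma_u\cap\sigma_v=\emptyset$ for all edges $\{u,v\}$ of $G$. It is non-empty
exactly when $n\geq\chi(G)$.

A point of $\prod_{v\in V}\Delta$ is an array of numbers $x_i(v)\geq 0$ with
$\sum_{i=1}^n x_i(v)=1$ for every $v\in V$. It lies in $\Hom(G,K_n)$ if and only
if $x_i(u)$ and $x_i(v)$ are never both positive for an edge $\{u,v\}$, that is,
if and only if each vector $x_i\in\R^V$ lies in $C$. Writing
$\mathbf{1}=(1,\dots,1)\in\R^V$, we thus have
\begin{equation}\label{eq:hom}
\Hom(G,K_n)=\{\,(x_1,\dots,x_n)\in C^n \mid x_1+\dots+x_n=\mathbf{1}\,\}.
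\end{equation}

\medskip

\noindent
\emph{Example:}\, For $G=K_2$, the cone $C$ is the union of the two non-negative
half-axes of $\R^2$, and $(y,y')\mapsto y-y'$ identifies it with $\R$. Then
\eqref{eq:hom} becomes the familiar $(n-2)$-sphere
$\{t\in\R^n\mid\sum t_i=0,\ \sum|t_i|=2\}$; cf.\ \cite[Sect.~1]{DO}.

\section{Level Sets and Flag Simplicial Spheres}
\label{sec:main}

We begin with the PL counterpart of the regular value theorem. ``Almost all''
refers to Lebesgue measure.

\begin{lem}\label{lem:level}
Let $M$ be a PL $N$-manifold and $f\colon M\to\R^m$ a PL map. For almost all
$b\in\R^m$, the level set $f^{-1}(b)$ is a (possibly empty) PL $(N-m)$-manifold.
\end{lem}

\noindent
\textbf{Proof.}
The interiors of countably many PL embedded $N$-cubes cover $M$, so it suffices
to work in the interior of one cube in $\R^N$. Triangulate the cube so that $f$
is affine on each simplex. Discard all values $b$ that lie in the image of a
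simplex whose image has dimension less than $m$. These values form a null set.

Let $b$ be any other value, let $p$ be an interior point of the cube with
$f(p)=b$, and let $\sigma$ be the simplex that has $p$ in its relative interior.
Since $f(\sigma)$ has dimension $m$, there are affine coordinates
$(u,w)\in\R^{N-m}\times\R^m$, centered at $p$, such that $(0,w)\in\sigma$ and
$f(0,w)=b+w$ for all small $w$. In a small box around $p$, the only simplices
present are those containing $\sigma$, and each of them is cut out by linear
conditions that do not involve $w$. So $(u,w)$ and $(u,0)$ lie in a common
simplex containing $\sigma$. As $f$ is affine on that simplex,
\begin{equation}\label{eq:local}
f(u,w)=f(u,0)+w
\end{equation}
throughout the box. Hence, near $p$, the set $f^{-1}(b)$ is the graph of the PL
map $u\mapsto b-f(u,0)$, and $u$ is a PL chart for it.\hfill$\Box$

\medskip

We apply the lemma once in each direction.

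\begin{lem}\label{lem:two}
Let $n\geq\chi(G)$.
\begin{enumerate}
\item If\, $\Ind(G)$ is a PL $d$-sphere, then $\Hom(G,K_n)$ is a PL manifold of
dimension $n(d+1)-|V|$.
\item If\, $\Hom(G,K_{n+1})$ is a PL manifold, then $\Ind(G)$ is a PL sphere.
\end{enumerate}
\end{lem}

\noindent
\textbf{Proof.}
1. By \eqref{eq:cone}, $C^n$ is a PL manifold of dimension $n(d+1)$. Let
$s\colon C^n\to\R^V$ be the map $s(x)=x_1+\dots+x_n$. Lemma~\ref{lem:level} gives
a vector $b$ with positive entries such that $s^{-1}(b)$ is a PL manifold of
dimension $n(d+1)-|V|$. Dividing each coordinate $x_i(v)$ by $b(v)$ is a linear
isomorphism that preserves supports. It carries $s^{-1}(b)$ onto
$s^{-1}(\mathbf{1})$, which is $\Hom(G,K_n)$ by \eqref{eq:hom}.

\smallskip

2. Take a proper coloring $\phi\colon V\to[n]$ and enlarge each color class
$\phi^{-1}(i)$ to an inclusion-maximal independent set $I_i$. The set
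\[
U=\{\,x\in\Hom(G,K_{n+1}) \mid x_i(v)>0\text{ for all }i\in[n],\ v\in I_i\,\}
\]
is open in $\Hom(G,K_{n+1})$ and hence a PL manifold. By maximality, $x_i$ has
support exactly $I_i$ for all $x\in U$ and $i\in[n]$. Let $f$ be the projection
of $U$ to the coordinates $x_i(v)$ with $i\in[n]$, $v\in I_i$, and
$i\neq\phi(v)$. By Lemma~\ref{lem:level}, we can fix values in $(0,1/n)$ for
these coordinates so that the resulting level set $F$ is a PL manifold.

For $v\in V$, let $c(v)>0$ be $1$ minus the sum of the values fixed at $v$. On
$F$, the remaining unknowns are the vector $y=x_{n+1}\in C$ and the positive
numbers $x_{\phi(v)}(v)$, and the equation in \eqref{eq:hom} says precisely that
\[
x_{\phi(v)}(v)=c(v)-y(v)\qquad\text{for all }v\in V.
\]
Thus $x\mapsto y$ is an affine isomorphism from $F$ onto
$\{y\in C\mid y(v)<c(v)\text{ for all }v\}$. This is a neighborhood of $0$ in
$C$, so $\Ind(G)$ is a PL sphere by \eqref{eq:cone}.\hfill$\Box$

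\medskip

It remains to translate the condition on $\Ind(G)$ into one on $G$.

\begin{deff}
A simplicial complex is \emph{flag} if its simplices are exactly the cliques of
its $1$-skeleton.
\end{deff}

\begin{thm}\label{thm:main} {\rm (Csorba and Lutz \cite{CL})}
The following conditions on a graph $G$ are equivalent.
\begin{enumerate}
\item[(a)] $G$ is the complement of the $1$-skeleton of a flag simplicial PL
sphere.
\item[(b)] $\Hom(G,K_n)$ is a PL manifold for every $n\geq\chi(G)$.
\item[(c)] $\Hom(G,K_n)$ is a PL manifold for some $n>\chi(G)$.
\end{enumerate}
\end{thm}

\noindent
\textbf{Proof.}
The independent sets of $G$ are the cliques of its complement $\overline{G}$.
So $\Ind(G)$ is the unique flag complex with $1$-skeleton $\overline{G}$, and (a)
says that $\Ind(G)$ is a PL sphere. Now (a) implies (b) by
Lemma~\ref{lem:two}(1), (b) trivially implies (c), and (c) implies (a) by
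Lemma~\ref{lem:two}(2).\hfill$\Box$

\section{Orientability of Graph Coloring Manifolds}
\label{sec:orient}

The complexes $\Hom(G,K_n)$ in Theorem~\ref{thm:main}(b) are called \emph{graph
coloring manifolds}. Csorba and Lutz \cite[Sect.~3]{CL} deduced from a
connectivity bound of \v{C}uki\'c and Kozlov \cite{CK} that they are orientable
when $n$ exceeds the maximal degree of $G$ by at least three, and they
conjectured that no restriction on $n$ is needed. We are not aware of an earlier
proof. In the present setting, the conjecture follows from the usual way of
orienting a regular level set.

\begin{thm}
Every graph coloring manifold is orientable.
\end{thm}

\noindent
\textbf{Proof.}
Take $s$ and $b$ as in the proof of Lemma~\ref{lem:two}(1), with $b$ outside the
null set discarded in the proof of Lemma~\ref{lem:level}. We have to orient
$s^{-1}(b)$, and we may assume that its dimension is positive. As $C$ is the
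infinite cone over a sphere, $C^n$ is homeomorphic to a Euclidean space. Fix an
orientation of it.

By \eqref{eq:local}, every point of $s^{-1}(b)$ has a connected neighborhood in
$C^n$ on which $(u,s)$ is a chart. After reflecting a coordinate of $u$ where
necessary, all these charts preserve the orientation. A transition map between
two of them has the form $(u,z)\mapsto(\psi_z(u),z)$, where $\psi_b$ is the
transition map between the corresponding charts of $s^{-1}(b)$. Near a point
$(u_0,b)$, the homotopy
\[
(u,z)\longmapsto\bigl(\psi_{b+t(z-b)}(u),\,z\bigr),\qquad 0\leq t\leq 1,
\]
sends no point other than $(u_0,b)$ to $(\psi_b(u_0),b)$. Its two ends therefore
have the same local degree at $(u_0,b)$. For $t=1$ this degree is $+1$, and for
$t=0$ it is the local degree of $\psi_b$ at $u_0$. So all the maps $\psi_b$
preserve orientation, and the charts $u$ form an oriented atlas of
$s^{-1}(b)\cong\Hom(G,K_n)$.\hfill$\Box$

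\end{document}
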